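\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\alow}{\mathbf a}
\newcommand{\adag}{\mathbf a^\dagger}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Finiteness of the degenerate spectrum]{Finiteness of the degenerate spectrum of the two-photon quantum Rabi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every coupling strength below spectral collapse and every nonzero level splitting, all but finitely many eigenvalues of the two-photon quantum Rabi Hamiltonian are simple. We also prove that the non-commutative harmonic oscillator of Parmeggiani and Wakayama has only finitely many multiple eigenvalues in each parity, unless its two parameters are equal. The proofs are arithmetic. A Juddian eigenvalue gives rise to a connection constant which is essentially an $S$-unit, and we study it using linear forms in logarithms, reduction modulo primes and Chebotarev's theorem.
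\end{abstract}
\maketitle

\section{Introduction}

The quantum Rabi models describe a two-level atom coupled to one mode of light. At special parameter values two energy levels cross, and the eigenfunctions can be written in closed form. Such eigenvalues are called Juddian. For the one-photon model, Kumar and Rudnick \cite{KR} proved that the parameters with a Juddian eigenvalue are dense, and that infinitely many parameters have two. They also recorded the belief that no single Hamiltonian has infinitely many. In this paper we settle the finiteness problem for the two models from which the one-photon model arises by confluence \cite{Wak,Nak}: the two-photon Rabi model and the non-commutative harmonic oscillator.

The Hamiltonian of the two-photon model, acting on $L^2(\R)\otimes\C^2$, is
\[
H_{g,\Delta}=\adag\alow+\Delta\sigma_z+g\sigma_x\big(\alow^2+(\adag)^2\big).
\]
Here $\sigma_x,\sigma_z$ are Pauli matrices, $\adag,\alow$ are the creation and annihilation operators, $2\Delta>0$ is the level splitting and $g>0$ is the coupling. We assume $g<1/2$, which is the range where the spectrum is discrete, and write $\tau=\sqrt{1-4g^2}$.

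The operator $H_{g,\Delta}$ preserves even functions and odd functions, so its degeneracies are of two kinds. An eigenvalue may be multiple within one parity. We call such an eigenvalue \emph{Juddian}. These were found by Emary and Bishop \cite{EB}; for instance, $\frac52\tau-\frac12$ is one when $\Delta^2+24g^2=4$. An eigenvalue may also be shared by the two parities \cite{MS}. Reyes-Bustos and Wakayama \cite{RBW} recently gave a full description of the form of the degenerate eigenvalues. We show that each Hamiltonian has only finitely many:

\begin{thm}\label{thm:rabi}
Fix $0<g<1/2$ and $\Delta>0$. Then $H_{g,\Delta}$ has only finitely many Juddian eigenvalues. Moreover, all but finitely many eigenvalues of $H_{g,\Delta}$ are simple.
\end{thm}

The large eigenvalues come in pairs whose gap oscillates and tends to zero \cite{Ian}. Asymptotic formulas do not decide whether this gap vanishes infinitely often, and Theorem~\ref{thm:rabi} says that it does not, for any parameters.

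The non-commutative harmonic oscillator \cite{PW} is the operator
\[
Q_{\alpha,\beta}=\frac12\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}\Big(x^2-\frac{d^2}{dx^2}\Big)+\begin{pmatrix}0&-1\\1&0\end{pmatrix}\Big(x\frac d{dx}+\frac12\Big),
\]
where $\alpha,\beta>0$ and $\alpha\beta>1$. Its multiplicities have been studied since its introduction \cite{PW,Och,Wak}. The degeneracies within one parity are those attached to the eigenfunctions ``of finite type'' of \cite{PW}.

\begin{thm}\label{thm:ncho}
Suppose $\alpha\ne\beta$. Then the restrictions of $Q_{\alpha,\beta}$ to even functions and to odd functions each have only finitely many multiple eigenvalues.
\end{thm}

The hypotheses $\Delta\neq0$ and $\alpha\ne\beta$ are needed, since otherwise every eigenvalue is double. Our bounds depend on the parameters, and we do not treat coincidences between the even and odd spectra of $Q_{\alpha,\beta}$. Nor does the proof pass to the confluent limit, so we make no claim about the one-photon model.

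\subsection{About the proofs}
In both models, Juddian eigenvalues correspond to zeros of constraint polynomials $P_N(\lambda,\delta^2)$, with $\lambda$ fixed. The parameter $\delta$ is fixed for the Rabi model, and grows linearly with $N$ for the oscillator. We may assume that the parameters are algebraic.

On the un-physical line $\delta=0$, the constraint polynomials are essentially Legendre polynomials in $\tau$. That a nonzero number is a root of only finitely many of these was found by Kadets, Mangoubi and Weller Weiser (see \cite{KM} and the account in \cite{Deng}), and Deng \cite{Deng} has given a proof of Stieltjes' conjecture that no two of them share such a root. These are the closest earlier results that we know. They use $2$-adic properties of the Legendre polynomials, whereas our argument depends on $\delta\ne0$.

At a Juddian point a Fuchsian system has two explicit solutions, with two apparent singularities. Their ratio takes the values $\gamma$ and $1/\gamma$ at these singularities. The main observation is that $\gamma$ is an $S$-unit for a set $S$ independent of $N$, up to a factor controlled by $\delta$. By Baker's theory, $\gamma^2$ cannot then be very close to $1$. For the oscillator it is exponentially close to $1$, which gives Theorem~\ref{thm:ncho}.

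For Theorem~\ref{thm:rabi} we apply the product formula to a second number $\Omega$, a normalized Wronskian. It is exponentially large at the primes in the denominator of $\lambda$, and Baker's theory shows that it is not very small at the other places of $S$. It may still be divisible by primes of size about $N$, and their product could be exponentially large. We show that modulo such a prime, $\gamma$ is congruent to a member of a fixed finite set. A Kummer-theoretic lemma then shows that these primes are rare.

\section{Preliminary results}

\subsection{A model on the disc}
Fix $0<\lambda<1$ and a rational number $s>0$ with denominator $b$. Let $\HH$ be the Hilbert space with orthonormal basis
\[
e_n=\Big(\frac{(s)_n\lambda^n}{n!}\Big)^{1/2}t^n,\qquad n\ge0,
\]
where $(s)_n=s(s+1)\cdots(s+n-1)$. It consists of holomorphic functions on the disc $|t|<\lambda^{-1/2}$, which contains $0$ and $1$. Put
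\[
A=t\frac d{dt},\qquad B=\frac{t-1}{1-\lambda}\Big((1-\lambda t)\frac d{dt}-s\lambda\Big).
\]
Then $Ae_n=ne_n$, and with $w_n=\sqrt{\lambda n(n+s-1)}$,
\begin{equation}\label{eq:B}
(1-\lambda)Be_n=-w_ne_{n-1}+\big((1+\lambda)n+\lambda s\big)e_n-w_{n+1}e_{n+1}.
\end{equation}
The map $\iota(t)=(1-t)/(1-\lambda t)$ is an involution of the disc. The associated operator
\[
(Jf)(t)=(1-\lambda)^{s/2}(1-\lambda t)^{-s}f(\iota(t))
\]
is a unitary involution of $\HH$, and $JAJ=B$. We study the system
\begin{equation}\label{eq:system}
(\nu-A)f=\delta h,\qquad(\nu-B)h=\delta f .
\end{equation}
If $\phi=(f,h)$ is a solution, then so is $J\phi:=(Jh,Jf)$.

The next two lemmas are known in other coordinates \cite{Och,Wak,Nak,RBW}. We include the short proofs.

\begin{lem}\label{lem:reduction}
Take $s=1/2$ for even functions and $s=3/2$ for odd functions. In the given parity, the following eigenspaces are isomorphic to the space of solutions of \eqref{eq:system} in $\HH^2$:
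\begin{enumerate}
\item that of $H_{g,\Delta}$ at $\tau(2\nu+s)-\frac12$, where $\lambda=4g^2$ and $\delta=\Delta/(2\tau)$;
\item that of $Q_{\alpha,\beta}$ at $\frac{2\alpha\beta}{\alpha+\beta}\sqrt{1-\lambda}\,(2\nu+s)$, where $\lambda=\frac1{\alpha\beta}$ and $\delta=\frac{\alpha-\beta}{\alpha+\beta}(\nu+\frac s2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $K_0=\frac12(\adag\alow+\frac12)$, $K_1=\frac14(\alow^2+(\adag)^2)$ and $\tanh\xi=2g$. In the eigenbasis of $\sigma_x$, the operator $H_{g,\Delta}+\frac12$ has off-diagonal entries $\Delta$ and diagonal entries $2\tau(K_0\cosh\xi\pm K_1\sinh\xi)$. A unitary squeezing transformation turns the latter into $2\tau K_0$ and $2\tau(K_0\cosh2\xi-K_1\sinh2\xi)$. Identify the $n$-th Hermite function of the given parity with $e_n$. By \eqref{eq:B} these two operators become $2\tau(A+\frac s2)$ and $2\tau(B+\frac s2)$, which gives (1).

Let $D=\operatorname{diag}(\alpha,\beta)$. Conjugating $D^{-1/2}(Q_{\alpha,\beta}-\Lambda)D^{-1/2}$ by $e^{i\pi\adag\alow/4}$ and by a suitable diagonal unitary matrix, we obtain
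\[
H_{g,\Delta}+\frac12-\frac{\alpha+\beta}{2\alpha\beta}\Lambda,\qquad g=\frac1{2\sqrt{\alpha\beta}},\quad\Delta=\frac{\alpha-\beta}{2\alpha\beta}\Lambda .
\]
Since (1) holds for every real $\Delta$, this gives (2).
\end{proof}

\subsection{Background on constraint polynomials}
As a first order system, \eqref{eq:system} reads
\begin{equation}\label{eq:ode}
f'=\frac{\nu f-\delta h}{t},\qquad h'=\frac{s\lambda}{1-\lambda t}\,h+\frac{\iota'}{\iota}(\nu h-\delta f),
\end{equation}
where $\iota'/\iota=(1-\lambda)/((t-1)(1-\lambda t))$. The Wronskian of two solutions is therefore a constant multiple of
\begin{equation}\label{eq:wronskian}
t^\nu\iota(t)^\nu(1-\lambda t)^{-s}.
\end{equation}
Every solution holomorphic at $0$ satisfies $\nu f(0)=\delta h(0)$. Suppose $\nu=N\geq1$ is an integer and $\delta\ne0$. The residue matrix at $0$ has eigenvalues $0$ and $N$, so a nonzero holomorphic solution with $h(0)=0$ has the form
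\begin{equation}\label{eq:vanishing}
f=\kappa t^N+O(t^{N+1}),\qquad h=O(t^{N+1}),\qquad\kappa\ne0 .
\end{equation}

The operator $(N-A)(N-B)$ preserves the polynomials of degree less than $N$. Its characteristic polynomial on that space is the \emph{constraint polynomial}
\[
P_N(\lambda,y)=\det\big(y-(N-A)(N-B)\big)\in\Q\big[\lambda,\tfrac1{1-\lambda},y\big].
\]

\begin{lem}\label{lem:constraint}
Let $\delta\ne0$. If \eqref{eq:system} has two independent solutions in $\HH^2$, then $\nu=N$ is a positive integer and $P_N(\lambda,\delta^2)=0$.
\end{lem}

\begin{proof}
The Wronskian is holomorphic at $0$. It vanishes there, because the values of both solutions lie on the line $\nu f=\delta h$. Hence $\nu=N\ge1$ by \eqref{eq:wronskian}. By \eqref{eq:vanishing}, the solutions with $h(0)=0$ span at most a line, so some solution has $h(0)\ne0$. It satisfies $(N-A)(N-B)h=\delta^2h$. The coefficient of $t^N$ in $h=(N-A)f/\delta$ is zero and $B$ is tri-diagonal, so the part of $h$ of degree less than $N$ satisfies the same equation.
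\end{proof}

Our main task is to prove the following statement.

\begin{thm}\label{thm:main}
Let $s>0$ be rational, let $0<\lambda<1$, and let $\mu,\delta_0\in\R$ be not both zero. Then $P_N\big(\lambda,(\mu N+\delta_0)^2\big)\ne0$ for all sufficiently large $N$.
\end{thm}

The case $\mu=0$ is proved in \S\ref{sec:rabi} and the case $\mu\ne0$ in \S\ref{sec:ncho}.

\subsection{The connection constant}\label{sec:constant}
Suppose $P_N(\lambda,\delta^2)=0$ with $\delta\in\C^*$. Take a corresponding eigenvector $h$ and put $f=(N-B)h/\delta$. Then $\phi=(f,h)$ is a polynomial solution of \eqref{eq:system}, with $\deg h<N$ and $\deg f\le N$.

By \eqref{eq:vanishing} we have $h(0)\ne0$. We also have $f(1)\ne0$, since otherwise \eqref{eq:vanishing} applied to $J\phi$ would show that $(t-1)^N$ divides $h$. Normalize so that $h(0)=1$. This determines $\phi$, so its coefficients lie in $\Q(\lambda,\delta)$. Define
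\begin{gather*}
\rho=f(1),\qquad\gamma=(1-\lambda)^{s/2}\rho,\qquad u=\gamma^{2b}=(1-\lambda)^{bs}\rho^{2b},\\
R(t)=\rho^{-1}(1-\lambda t)^Nf(\iota(t)).
\end{gather*}
Thus $R$ is a polynomial of degree at most $N$ with $R(0)=1$, and
\[
Jf=\gamma(1-\lambda t)^{-N-s}R.
\]
This is not a polynomial, so the solution
\[
r=(r_1,r_2)=J\phi-\gamma\phi
\]
is nonzero. Since $r_2(0)=0$, it has the form \eqref{eq:vanishing}. We keep the letter $\kappa$ for its leading coefficient.

\begin{lem}\label{lem:omega}
Put $\Omega=(1-\lambda)\delta\kappa/\gamma\ne0$. Then
\begin{equation}\label{eq:omega}
\omega:=\frac{(N+s)\lambda}{1-\lambda t}+\frac{R'}R-\frac{h'}h=\frac{\Omega\,t^N(1-t)^{N-1}}{(1-\lambda t)Rh}.
\end{equation}
Moreover $h(1)=\delta\rho/N$, and the formal power series
\[
E_0=(1-\lambda t)^{-N-s},\qquad E_1=\Big(1-\frac{\lambda(t-1)}{1-\lambda}\Big)^{-N-s}
\]
in $t$ and $t-1$ respectively satisfy
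\begin{equation}\label{eq:pade}
E_0R\equiv h\bmod t^{N+1},\qquad E_1R\equiv\chi h\bmod(t-1)^N,
\end{equation}
where $\chi=(1-\lambda)^N\rho^{-2}$.
\end{lem}

\begin{proof}
By \eqref{eq:wronskian} and the behaviour of $r$ at $0$,
\[
f\,Jf-h\,Jh=fr_2-hr_1=-\kappa\,t^N\iota^N(1-\lambda t)^{-s}.
\]
By \eqref{eq:ode}, $(Jf)'h-(Jf)h'=\delta(\iota'/\iota)(f\,Jf-h\,Jh)$. Dividing by $h\,Jf$ gives \eqref{eq:omega}. Evaluating \eqref{eq:system} at $0$ and $1$ gives $f(0)=\delta/N$ and $h(1)=\delta\rho/N$, so $R(1)/h(1)=\chi$. Finally, $\omega$ is the logarithmic derivative of $E_jR/h$, and it vanishes to order $N$ at $0$ and to order $N-1$ at $1$.
\end{proof}

Note that $\rho$, $u$ and $\Omega$ lie in $\Q(\lambda,\delta)$, and that their formation commutes with field embeddings. For example, when $N=1$ we have $\delta^2=1-s\lambda/(1-\lambda)$, $\rho=1/\delta$ and $\Omega=-s(s+1)\lambda^2$.

\subsection{Algebraic parameters}\label{sec:algebraic}
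Suppose that Theorem~\ref{thm:main} fails, so that the constraint holds for all $N$ in an infinite set $\mathcal N$. By Hilbert's basis theorem, these constraints on $(\lambda,\mu,\delta_0)$ are equivalent to finitely many polynomial equations over $\Q$. Adjoin the conditions $0<\lambda<1$ and either $\mu\ne0$, or $\mu=0\ne\delta_0$, whichever holds. The resulting system has a real solution, and hence a real algebraic one by Tarski's transfer principle.

We therefore assume from now on that $\lambda,\mu,\delta_0$ are real algebraic numbers, and that $N\to\infty$ in $\mathcal N$ with $\delta=\mu N+\delta_0\ne0$. The constants $C,c>0$ and all implied constants are independent of $N$.

Let $K\subset\C$ be a Galois number field containing $\lambda,\mu,\delta_0$. For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value of $\Q_v$, and put $n_v=[K_v:\Q_v]$. Write $\Ht$ for the absolute logarithmic Weil height. Let $S$ consist of $\infty$ and finitely many rational primes, including those which divide $b$ or ramify in $K$. We write $v\in S$ if $v$ lies above an element of $S$. We take $S$ so large that $\lambda$, $1-\lambda$ and the nonzero elements of $\{\mu,\delta_0\}$ are $S$-units.

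For a polynomial, $\|\cdot\|_v$ denotes the largest absolute value of a coefficient. At a finite place this is the Gauss norm. It extends multiplicatively to rational functions and is invariant under $t\mapsto t+1$.

\begin{prop}\label{prop:unit}
For $v\notin S$ we have $|\delta|_v\le|\rho|_v\le|\delta|_v^{-1}$. Moreover $\Ht(u)\ll N$. In particular, if $\mu=0$ then $\rho$ and $u$ are $S$-units.
\end{prop}

\begin{proof}
Let $v\notin S$. From $\delta f=(N-B)h$ and the definition of $R$,
\[
|\rho|_v\|R\|_v\le\|f\|_v\le|\delta|_v^{-1}\|h\|_v .
\]
The series $E_0,E_1$ have $v$-integral coefficients, because $s$ is $v$-integral. Since $\deg h<N$, the congruences \eqref{eq:pade} give
\[
\|h\|_v\le\|R\|_v,\qquad|\rho|_v^{-2}\|h\|_v\le\|R\|_v .
\]
Hence $|\rho|_v^{\pm1}\le|\delta|_v^{-1}$.

For $v\in S$ the same inequalities hold up to a factor $C^N$, since the first $N$ coefficients of $E_0$ and $E_1$ are at most $C^N$ in absolute value. As $\Ht(\delta)\ll\log N$, we obtain $\Ht(\rho)\ll N$.
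\end{proof}

We use the theory of linear forms in complex and $p$-adic logarithms in the following form.

\begin{thm}[{\cite[Theorem 4.2.1]{EG}}]\label{thm:baker}
Let $v$ be a place of a number field $K$, and $\Gamma\subset K^*$ a finitely generated group. There is a constant $C$ such that for all $\xi\in K^*$ and $\eta\in\Gamma$ with $\xi\eta\ne1$,
\[
\log|1-\xi\eta|_v\ge-C\big(1+\Ht(\xi)\big)\log\big(2+\Ht(\eta)\big).
\]
\end{thm}

\begin{cor}\label{cor:baker}
If $u\ne1$, then $\log|u-1|_v\ge-C(\log N)^2$ for all $v\in S$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:unit}, $\sum_{v\notin S}n_v\big|\log|u|_v\big|\ll\log N$. The logarithms of the $S$-units form a lattice in the hyperplane defined by the product formula. We can therefore choose an $S$-unit $\eta$ for which $\xi=u/\eta$ has height $O(\log N)$. Then $\Ht(\eta)\ll N$, and Theorem~\ref{thm:baker} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:rabi}}\label{sec:rabi}

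Throughout this section $\mu=0$, so that $\delta$ is fixed.

\subsection{High energies}
The following lemma does not require algebraic parameters. Its first part also follows from the asymptotic formulas in \cite{Ian} when $s=1/2$ or $3/2$.

\begin{lem}\label{lem:high}
Fix $0<\lambda<1$ and $\delta\in\R^*$.
\begin{enumerate}
\item If $\nu\to\infty$ through values for which \eqref{eq:system} has a nonzero solution in $\HH^2$, then $\operatorname{dist}(\nu,\Z)\to0$.
\item If $N\to\infty$ through values with $P_N(\lambda,\delta^2)=0$, then $|\gamma|\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $i\in\Z$. By \eqref{eq:B}, the moments of $B/N$ in the state $e_{N+i}$ converge to those of
\[
\frac{1+\lambda-2\sqrt\lambda\cos\theta}{1-\lambda},
\]
with $\theta$ uniformly distributed. This law is compactly supported, has no atoms, and gives positive mass to both sides of $1$. Let $\Pi$ be the projection onto the span of $e_0,\dots,e_{N-1}$. Since $B=JAJ$, we deduce that for fixed $i,j$,
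\begin{equation}\label{eq:weak}
\langle Je_{N+i},e_{N+j}\rangle\to0,\qquad\|\Pi Je_N\|^2\to c_0\in(0,1).
\end{equation}

Take a solution $(f,h)$ of norm one, let $N$ be an integer nearest to $\nu$, and put $k=Jh$. Write $f_n,k_n$ for the coefficients in the basis $e_n$. We have
\[
(\nu-A)f=\delta Jk,\qquad(\nu-A)k=\delta Jf .
\]
Hence the parts of $f$ and $k$ with $|n-N|>L$ have norm $O(1/L)$. By \eqref{eq:weak}, the coefficients of $e_{N+j}$ in $Jf$ and $Jk$ tend to zero for each fixed $j$. So $(\nu-N-j)f_{N+j}\to0$, and likewise for $k$. It follows that in norm
\[
f=f_Ne_N+o(1),\qquad k=k_Ne_N+o(1).
\]
Thus $|f_N|^2+|k_N|^2\to1$, and the case $j=0$ gives $\nu-N\to0$.

For (2), rescale the polynomial solution to have norm one. Now $h=k_NJe_N+o(1)$ lies in the range of $\Pi$, so $k_N\to0$ because $c_0<1$. Hence $\|h\|\to0$ and $|f_N|\to1$. On the other hand $\gamma h=\Pi Jf$, and the norm of the right side tends to $\sqrt{c_0}>0$.
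\end{proof}

In particular $u\ne1$ for large $N$, so Corollary~\ref{cor:baker} is available.

\subsection{The infinite places}

\begin{lem}\label{lem:conjugates}
All conjugates of $\lambda$ lie in $(0,1)$. In particular, $\lambda$ is not an algebraic integer.
\end{lem}

\begin{proof}
It suffices to show that for $\lambda\in\C\setminus[0,1]$, the roots $y$ of $P_N(\lambda,y)$ satisfy $|y|\gg N$. Write $\lambda=z^2$, where either $z\notin\R$ or $z>1$. By \eqref{eq:B}, these roots are the eigenvalues of $\frac z{1-\lambda}DT$. Here $D=\operatorname{diag}(N-n)_{0\le n<N}$, and $T$ is the symmetric tri-diagonal matrix with real off-diagonal entries $\sqrt{n(n+s-1)}$ and diagonal entries
\[
(N-n)/z-z(N+n+s).
\]
If $z\notin\R$, the imaginary parts of the diagonal entries have one sign and are at least $N|\im z|$ in size, so $|\im\langle Tx,x\rangle|\ge N|\im z|\,\|x\|^2$. If $z>1$, Gershgorin's theorem gives $T\le-(z-1)N+O(1)$. In both cases $\|DTx\|\ge\|Tx\|\gg N\|x\|$.

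The norm of $\lambda$ now lies strictly between $0$ and $1$, which gives the last assertion.
\end{proof}

\begin{lem}\label{lem:arch}
At every infinite place, $|\Omega|_v\gg\min(1,|u-1|_v)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:conjugates} we may work in the setting of \S\ref{sec:constant}, with $0<\lambda<1$ and a fixed $\delta\in\C^*$. Put $(z_1,z_2)=r/(\kappa t^N)$, so that $z_1(0)=1$ and $z_2(0)=0$. Let $\varphi(t)=t/\iota(t)$. By \eqref{eq:ode}, on $(0,1)$ we have $z_1'=-\delta z_2/t$ and
\[
z_2(t)=-\delta\int_0^t\Big(\frac{\varphi(x)}{\varphi(t)}\Big)^N\Big(\frac{1-\lambda x}{1-\lambda t}\Big)^s\frac{\iota'(x)}{\iota(x)}\,z_1(x)\,dx .
\]
The function $\varphi$ is positive and increasing, so we may replace the exponent $N$ by $1$ in an upper bound. With $Z(t)=\max_{[0,t]}|z_1|$, this gives
\[
|z_2(t)|\ll\frac{1-t}t\,Z(t)\int_0^t\frac{x\,dx}{(1-x)^2}\le tZ(t).
\]
Hence $Z(t)\le1+C\int_0^tZ$, and $Z(1)\ll1$ by Gronwall's lemma. That is, $|r_1(1)|\ll|\kappa|$. But
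\[
r_1(1)=(Jh)(1)-\gamma f(1)=(1-\lambda)^{-s/2}(1-\gamma^2).
\]
Therefore $|\Omega|\gg|\kappa/\gamma|\gg|\gamma-\gamma^{-1}|\gg\min(1,|\gamma^{2b}-1|)$.
\end{proof}

\subsection{The finite places}
In this subsection $v$ lies above a prime $p$, we work over $\C_p$, and we drop the subscript $v$ in proofs.

\begin{lem}\label{lem:large}
If $|\lambda|_v\ge1$, there is an integer $0\le m<2N$ such that
\[
|\Omega|_v\ge|\lambda|_v^{N+1}\,|s+m|_v\,\|R(x/\lambda)\|_v\,\|h(x/\lambda)\|_v .
\]
The last two factors, which are Gauss norms in the variable $x$, are at least $1$.
\end{lem}

\begin{proof}
By \eqref{eq:omega}, the function $\lambda^{-1}\omega(x/\lambda)$ has Gauss norm
\[
\frac{|\Omega|\,|\lambda|^{-N-1}}{\|R(x/\lambda)\|\,\|h(x/\lambda)\|}.
\]
The Gauss norm of a rational function is at least the absolute value of the sum of its residues in the disc $|x-1|<1$. Indeed, that sum is a coefficient of its Laurent expansion on a thin annulus $1-\varepsilon<|x-1|<1$. In our case the sum is $-(N+s)+m_1-m_2$, where $m_1\le N$ and $m_2<N$ count the zeros of $R(x/\lambda)$ and $h(x/\lambda)$ in the disc. Take $m=N-m_1+m_2$. The last assertion holds since $R(0)=h(0)=1$.
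\end{proof}

At the remaining places we show that if $\omega$ is small, then the ratio $Jf/h$ is almost constant. Expanding around a generic point for this purpose is an idea that goes back to Dwork and Robba \cite{DR}.

\begin{lem}\label{lem:small}
If $|\lambda|_v<1$, then $|\Omega|_v\ge M^{-1}\min(\frac12,|u-1|_v)$, where $M=(2b+1)N+bs$.
\end{lem}

\begin{proof}
Put $\eta=M\|\omega\|$. By \eqref{eq:omega}, $\eta=M|\Omega|/(\|R\|\|h\|)\le M|\Omega|$. We assume $\eta<1/2$ and prove that $|u-1|\le\eta$.

Consider the following identity of formal power series in $z$ over $\C_p(t)$:
\[
G:=\Big(1-\frac{\lambda z}{1-\lambda t}\Big)^{-N-s}\frac{R(t+z)}{R(t)}\,\frac{h(t)}{h(t+z)}=\exp\Big(\sum_{n\ge1}\frac{\omega^{(n-1)}(t)}{(n-1)!}\,\frac{z^n}n\Big).
\]
Divided derivatives do not increase the Gauss norm, and $|1/n|\le n$. Since $\eta<1/2\le p^{-1/(p-1)}$, the coefficients of $G-1$ up to $z^M$ have norm at most $\eta$. The series $R(t+z)/R(t)$ and $h(t+z)/h(t)$ have constant term $1$ and coefficients of norm at most $1$. Hence the first factor of $G$ has coefficients of norm at most $1$ up to $z^M$. Equivalently, $E_0$ and $E_1$ have integral coefficients up to order $M$.

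Fix $j\in\{0,1\}$, and put $Y=E_jR$, $\chi_0=1$, $\chi_1=\chi$. Up to $z^M$, the coefficients of $(G-1)R(t)h(t+z)$ lie in $\C_p[t,(1-\lambda t)^{-1}]$ and have norm at most $\eta\|R\|\|h\|$. As $|\lambda|<1$, their Taylor coefficients at $t=j$ obey the same bound. Multiply by $E_j(t)$ and put $x=t+z$. We find that the power series
\[
Y(x)h(t)-Y(t)h(x)
\]
in $t-j$ and $x-j$ has all its coefficients of total degree at most $M$ bounded by $\eta\|R\|\|h\|$.

Choose $i<N$ such that the coefficient $h_i$ of $(t-j)^i$ in $h$ has $|h_i|=\|h\|$. By \eqref{eq:pade}, the corresponding coefficient of $Y$ is $\chi_jh_i$. Extracting the coefficient of $(t-j)^i$ above, we see that the coefficients of $Y-\chi_jh$ up to order $M-N$ are at most $\eta\|R\|$. Up to this order the largest coefficient of $Y$ has size $\|R\|$, so $\|\chi_jh\|=\|R\|$. Now
\[
R^b-\chi_j^bE_j^{-b}h^b=E_j^{-b}\big(Y^b-(\chi_jh)^b\big)
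\]
is a polynomial of degree at most $b(2N+s)=M-N$. Its norm is therefore at most $\eta\|R\|^b$.

Let $\Phi$ be the rational function $(1-\lambda t)^{-b(N+s)}R^b/h^b$. Since $u=(1-\lambda)^{b(N+s)}\chi^{-b}$, the cases $j=0$ and $j=1$ say that $\|\Phi-1\|\le\eta$ and $\|u\Phi-1\|\le\eta$. Hence $|u-1|\le\eta$.
\end{proof}

\subsection{Small primes dividing $u-1$}
The next lemma is independent of the rest of the paper. It combines Kummer theory and Chebotarev's theorem in a way familiar from the support problem \cite{CS}.

\begin{lem}\label{lem:kummer}
Let $L$ be a Galois number field, $\Gamma$ its group of $S$-units, and $C>0$. Let $w\in\Gamma$ be not a root of unity, with $\Ht(w)\le CX$. Then the number of primes $p\le X$ such that $w\equiv1$ modulo some prime of $L$ above $p$ is $o(X/\log X)$ as $X\to\infty$, uniformly in $w$.
\end{lem}

\begin{proof}
Let $d=[L:\Q]$ and $0<\varepsilon<1/2$. Choose a finite set $\mathcal L$ of primes $\ell>1/\varepsilon$, unramified in $L$ and congruent to $1$ modulo $d$, such that $\prod_{\mathcal L}(1-1/\ell)<\varepsilon$. This is possible by Dirichlet's theorem. We show that for $X$ large in terms of $\varepsilon$, the count is $O_{d,C}(\varepsilon X/\log X)$. We may ignore finitely many $p$, independently of $w$.

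\emph{Case 1: $w=w_1^\ell$ for some $\ell\in\mathcal L$ and $w_1\in L$.} The primes with $p^d\equiv1\bmod\ell$ have density $d/(\ell-1)\le 2d\varepsilon$. For any other $p$, the $\ell$-th power map is injective on the residue fields above $p$, so $w\equiv1$ implies $w_1\equiv1$. Since $w_1\ne1$, the sum of $\log p$ over these primes is at most
\[
d\,\Ht(w_1-1)\le d(C\varepsilon X+\log2).
\]
This gives the required bound.

\emph{Case 2: $w$ is not an $\ell$-th power in $L$ for any $\ell\in\mathcal L$.} Let $L'$ be obtained from $L$ by adjoining the $\ell$-th roots of unity, and $L''$ from $L'$ by adjoining the $\ell$-th roots of all elements of $\Gamma$, for all $\ell\in\mathcal L$. Then $L''$ is a finite Galois extension of $\Q$ which does not depend on $w$. We have
\[
\Gal(L'/\Q)=\Gal(L/\Q)\times\prod_\ell\FF_\ell^*,\qquad\Gal(L''/L')=\prod_\ell V_\ell,
\]
where $V_\ell$ has exponent dividing $\ell$. Write $\langle\psi,x\rangle=\psi(x^{1/\ell})/x^{1/\ell}$ for $\psi\in V_\ell$ and $x\in\Gamma$. If $x$ is not an $\ell$-th power in $L$, then $L(x^{1/\ell})/L$ is not normal, so it is not contained in the abelian extension $L'/L$. Hence $\langle\cdot,x\rangle$ is then a nontrivial character of $V_\ell$.

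Let $\varphi\in\Gal(L''/\Q)$ have image $(\sigma,(c_\ell))$ in $\Gal(L'/\Q)$. Call $\varphi$ \emph{admissible} if $\varphi^d$ fixes the $\ell$-th roots of $w$ for every $\ell\in\mathcal L$ with $c_\ell^d=1$. If $w\equiv1$ modulo a prime $\mathfrak P$ of $L''$ above $p$, then the Frobenius element of $\mathfrak P$ is admissible. Indeed $c_\ell=p\bmod\ell$, and when $c_\ell^d=1$ the $\ell$-th root of unity $\varphi^d(w^{1/\ell})/w^{1/\ell}$ is congruent to $w^{(p^d-1)/\ell}\equiv1$.

We claim that the proportion of admissible elements is less than $\varepsilon$. Fix $(\sigma,(c_\ell))$ and a lift $\varphi_0$ of it, and write $\varphi=\psi\varphi_0$ with $\psi=(\psi_\ell)\in\prod V_\ell$. Then $\varphi^d=\big(\prod_{i<d}\varphi_0^i\psi\varphi_0^{-i}\big)\varphi_0^d$. So if $c_\ell^d=1$,
\[
\frac{\varphi^d(w^{1/\ell})}{w^{1/\ell}}=\frac{\varphi_0^d(w^{1/\ell})}{w^{1/\ell}}\,\big\langle\psi_\ell,w[c_\ell]\big\rangle,\qquad w[c]:=\prod_{i=0}^{d-1}(\sigma^{-i}w)^{c^i}.
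\]
Modulo $\ell$-th powers, the product of the $w[c]$ over the $d$ solutions of $c^d=1$ in $\FF_\ell$ equals $w^d$. Hence for each $\sigma$ and $\ell$ there is such a $c$ for which $w[c]$ is not an $\ell$-th power. When $c_\ell$ takes this value, the condition at $\ell$ holds for exactly a proportion $1/\ell$ of the $\psi_\ell$. Averaging over the $\psi_\ell$ and then over the $c_\ell$, the proportion of admissible elements is at most
\[
\prod_{\ell\in\mathcal L}\Big(1-\frac1{\ell-1}+\frac1{\ell(\ell-1)}\Big)=\prod_{\ell\in\mathcal L}\Big(1-\frac1\ell\Big)<\varepsilon .
\]

If $p$ is counted in the lemma, then $w\equiv1$ modulo at least a proportion $1/d$ of the primes of $L''$ above $p$. So at least that proportion of the Frobenius class of $p$ is admissible. The union of all classes with this property has density less than $d\varepsilon$. Chebotarev's theorem for the fixed field $L''$ completes the proof.
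\end{proof}

\subsection{Primes outside $S$}
Call a prime $p\notin S$ \emph{bad} if $|\Omega|_v<1$ for some $v$ above $p$. Put $X=b(s+2N)$. The number $b(s+m)$ in Lemma~\ref{lem:large} is a positive integer less than $X$, so
\begin{equation}\label{eq:trivial}
|\Omega|_v\ge|\lambda|_v^{N+1}/X\qquad\text{for all finite }v\text{ with }|\lambda|_v\ge1,
\end{equation}
and every bad prime is less than $X$.

\begin{prop}\label{prop:bad}
The number of bad primes is $o(N/\log N)$.
\end{prop}

\begin{proof}
Fix $T\ge1$. There are $O(N/(T\log N))$ primes up to $N/T$, and for large $N$ at most one larger prime divides $N$. It therefore suffices to show, for each fixed $T$, that there are $o(N/\log N)$ bad primes $p>N/T$ with $p\nmid N$.

Let $p$ be such a prime, with $|\Omega|_v<1$. For large $N$ we have $p^2>X$, so $|s+m|_v\ge1/p$ in Lemma~\ref{lem:large}. Since $p$ is unramified, $|\Omega|_v\le1/p$. The lemma now forces $\|R\|_v=\|h\|_v=1$, and we may reduce $R$ and $h$ modulo $v$. By Proposition~\ref{prop:unit}, the values $h(1)=\delta\rho/N$ and $R(1)=\chi h(1)$ are units.

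Over the residue field, write
\[
R/h=(1-\lambda t)^nR_1/R_2,\qquad|n|\le N,
\]
where $R_1,R_2$ are coprime polynomials of degree at most $N$, with constant term $1$, not vanishing at $1/\lambda$. By \eqref{eq:omega}, the reduction of $\omega$ is zero. Its residue at $1/\lambda$ shows that
\[
N+s-n=pk,\qquad k\in b^{-1}\Z,\quad0<k\le3T.
\]
What remains of $\omega$ is the logarithmic derivative of $R_1/R_2$, which must also vanish. Hence $R_i=U_i(t^p)$, with $\deg U_i\le q:=\lfloor N/p\rfloor\le T$.

Put $x=t^p$ and $\lambda_1=\lambda^p$. Then $x-1=(t-1)^p$, and $pq<N$. So the congruences \eqref{eq:pade} reduce to
\begin{align*}
(1-\lambda_1x)^{-k}\,U_1&\equiv U_2\bmod x^{q+1},\\
\Big(1-\frac{\lambda_1(x-1)}{1-\lambda_1}\Big)^{-k}U_1&\equiv\theta U_2\bmod(x-1)^{q+1},
\end{align*}
where $\theta=\chi(1-\lambda)^{-n}$. Note that $\theta^b=(1-\lambda)^{b(pk-s)}\rho^{-2b}=(1-\lambda_1)^{bk}/u$.

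Let $M_0$ and $M_1$ be the operators on polynomials of degree at most $q$ given by these two truncated multiplications. They are unipotent, and their entries are polynomials over $\Z[1/b]$ in $\lambda_1$ and $(1-\lambda_1)^{-1}$. We have $M_1U_1=\theta M_0U_1$. Therefore $u$ modulo $v$ is an eigenvalue of
\[
(1-\lambda_1)^{bk}(M_1^{-1}M_0)^b .
\]
Now $\lambda_1$ is the reduction of $\sigma\lambda$, where $\sigma\in\Gal(K/\Q)$ is the Frobenius element of $v$. So this matrix is the reduction of an invertible matrix over the $S$-integers of $K$ which depends only on $(\sigma,q,k)$. For fixed $T$ there are finitely many such triples. Let $u_1,\dots,u_\ell$ be all the eigenvalues of the corresponding matrices. They are $S$-units in a Galois number field $L\supset K$ independent of $N$.

We have shown that $u/u_i\equiv1$ modulo a prime of $L$ above $p$, for some $i$. By Proposition~\ref{prop:unit}, $u/u_i$ is an $S$-unit of height $O(N)$. By Lemma~\ref{lem:high}(2), it is not a root of unity when $N$ is large. Lemma~\ref{lem:kummer} now shows that there are $o(N/\log N)$ such primes $p<X$.
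\end{proof}

\subsection{Proof of Theorem~\ref{thm:rabi}}
We first prove Theorem~\ref{thm:main} for $\mu=0$, by collecting the lower bounds for $\Omega\in K^*$.

At the infinite places, and at the finite places with $|\lambda|_v<1$, Lemmas~\ref{lem:arch} and~\ref{lem:small} and Corollary~\ref{cor:baker} give $\log|\Omega|_v\ge-C(\log N)^2$. At the other places of $S$ we use \eqref{eq:trivial}. Outside $S$, \eqref{eq:trivial} and Proposition~\ref{prop:bad} give
\[
\sum_{v\notin S}n_v\log|\Omega|_v\ge-[K:\Q]\,\log X\cdot\#\{\text{bad primes}\}=-o(N).
\]
The product formula therefore yields
\[
0=\sum_vn_v\log|\Omega|_v\ge N\sum_{v\nmid\infty}n_v\log\max(1,|\lambda|_v)-o(N).
\]
The last sum is positive, because $\lambda$ is not an algebraic integer (Lemma~\ref{lem:conjugates}). This is a contradiction for large $N$, and proves Theorem~\ref{thm:main} for $\mu=0$.

Together with Lemmas~\ref{lem:reduction} and~\ref{lem:constraint}, this shows that $H_{g,\Delta}$ has finitely many Juddian eigenvalues. Any other multiple eigenvalue occurs in both parities, and so equals
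\[
\tau(2\nu+\tfrac12)-\tfrac12=\tau(2\nu'+\tfrac32)-\tfrac12,
\]
where \eqref{eq:system} is solvable at $\nu$ for $s=1/2$ and at $\nu'$ for $s=3/2$. Then $\nu-\nu'=1/2$, which by Lemma~\ref{lem:high}(1) is impossible for large $\nu$. Since the spectrum is discrete and bounded below, Theorem~\ref{thm:rabi} follows.
\qed

\section{Proof of Theorem~\ref{thm:ncho}}\label{sec:ncho}

\subsection{The size of the connection constant}
We return to the setting of \S\ref{sec:constant}, with $\delta$ real. Norms and inner products are those of $\HH$, and subscripts denote coefficients in the basis $e_n$.

\begin{lem}\label{lem:tunnel}
There is a constant $C_0$, depending only on $s$ and $\lambda$, such that
\[
0<1-\gamma^{-2}\le\frac{C_0^2N^2}{\delta^2}\,4^{-\lfloor\delta^2/(2C_0N)\rfloor}.
\]
\end{lem}

\begin{proof}
Recall that $h$, $f$, $r_1$ and $r_2$ are supported on $n<N$, $n\le N$, $n\ge N$ and $n>N$ respectively. Since $J$ is unitary,
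\[
\langle f,h\rangle=\langle\gamma h+r_2,\gamma f+r_1\rangle=\gamma^2\langle f,h\rangle+\langle r_1,r_2\rangle .
\]
The first equation in \eqref{eq:system} gives
\[
\delta\langle f,h\rangle=\sum_n(N-n)f_n^2>0,\qquad\delta\langle r_1,r_2\rangle=\sum_n(N-n)r_{1,n}^2<0 .
\]
The inequalities are strict because $h\ne0$ and $r_2\ne0$. Hence $\gamma^2>1$.

Next, expanding $\|\phi\|^2=\|\gamma\phi+r\|^2$ and using $|\langle\phi,r\rangle|\le|f_N|\,\|r\|$, we obtain
\[
(\gamma^2-1)\|\phi\|^2\le2|\gamma f_N|\,\|r\|-\|r\|^2\le\gamma^2f_N^2 .
\]
Thus $1-\gamma^{-2}\le f_N^2/\|h\|^2$, and it remains to bound $f_N$.

By \eqref{eq:B}, for $n\le N$ the $n$-th coefficient of $(N-B)h$ is at most $C_0N\max(|h_{n-1}|,|h_n|,|h_{n+1}|)$ in size. Put $m_j=\max_{n\ge N-j}|h_n|$. The equation $\delta^2h=(N-A)(N-B)h$ gives
\[
\delta^2m_j\le C_0Nj\,m_{j+1}.
\]
So $m_j\le m_{j+1}/2$ for $j\le j_0:=\lfloor\delta^2/(2C_0N)\rfloor$, and $|h_{N-1}|\le2^{-j_0}\|h\|$. Finally, $\delta f=(N-B)h$ gives $|\delta f_N|\le C_0N|h_{N-1}|$.
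\end{proof}

\subsection{Proof of Theorem~\ref{thm:ncho}}
Suppose that Theorem~\ref{thm:main} fails with $\mu\ne0$. By \S\ref{sec:algebraic} we may take the parameters to be real and algebraic. Since $|\delta|\asymp N$, Lemma~\ref{lem:tunnel} gives
\[
0<u-1=\gamma^{2b}-1\ll e^{-cN}.
\]
Corollary~\ref{cor:baker} gives $u-1\ge\exp(-C(\log N)^2)$, a contradiction for large $N$. This completes the proof of Theorem~\ref{thm:main}.

Now take $\mu=(\alpha-\beta)/(\alpha+\beta)\ne0$ and $\delta_0=\mu s/2$. By Lemmas~\ref{lem:reduction} and~\ref{lem:constraint}, distinct nonzero eigenvalues of $Q_{\alpha,\beta}$ which are multiple within a given parity produce distinct integers $N$ with $P_N(\lambda,(\mu N+\delta_0)^2)=0$. By Theorem~\ref{thm:main} there are only finitely many of these.
\qed

\end{document}
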